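\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Viscoelastic membranes without bending stiffness]{Viscoelastic membranes without bending stiffness:\\ generic convergence to tension-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74K15, 74D10, 35Q74, 47J35, 54E52}
\keywords{Dimension reduction, membranes, Kelvin-Voigt rheology, wrinkling, tension-field theory, relative energy, Baire category}

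\begin{abstract}
We derive an evolutionary counterpart of the Le Dret-Raoult membrane theory from three-dimensional, frame-indifferent Kelvin-Voigt viscoelasticity at finite strain. The limit is a viscoelastic tension-field theory. It contains no second gradient, its stress is nonnegative, and its strain and stress are uniquely determined by the data. For a residual set of loads and prestresses of arbitrary size, on an arbitrary time interval, all bulk energy solutions converge strongly to its solution as thickness, inertia, and second-gradient modulus vanish, at any relative rates. No minimality or stability is required of the bulk solutions. Convergence fails for some data, but it can always be restored by a vanishing perturbation of the data. With nonvanishing inertia, we prove convergence with a rate to every smooth motion under strict tension.
\end{abstract}
\maketitle

\section{Introduction}

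This paper concerns the evolution of a thin viscoelastic sheet under loads that produce strains of order one. In the slab $\omega\times(-\eps/2,\eps/2)$, clamped on its lateral boundary, the deformation $u$ solves
\begin{equation}\label{bulk}
\begin{gathered}
\rho\,\ddot u-\dv(2\nabla u\,\Sigma)+\delta\dv^2\bigl(|\nabla^2u|^{q-2}\nabla^2u\bigr)=f,\\
\Sigma=DW(C)+\nu\dot C-Z,\qquad C=\nabla u^T\nabla u .
\end{gathered}
\end{equation}
The stored energy $W$ blows up as $\det C\to0$, and the viscous stress is frame-indifferent \cite{Antman}. The data are a dead load $f$ and a prestress $Z$, such as one caused by swelling or thermal expansion. The mass density $\rho$ and the second-gradient modulus $\delta$ are nonnegative, and $\delta=0$ describes a simple material.

For elastic minimizers, the limit $\eps\to0$ was found by {\sc Le Dret \& Raoult} \cite{LDR}; see \cite{AHM,NPP} for energies that enforce a positive determinant. A thin sheet escapes compression by wrinkling, and the limit energy is therefore relaxed. This is the variational form of tension-field theory \cite{Pipkin,Steigmann}. Viscoelastic tension-field models are used in computations \cite{JL,DP}, but we know of no derivation of such a model from three dimensions.

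Evolutionary dimension reduction has been carried out at small strain, for von K\'arm\'an plates \cite{AMM,FK} and for rods in the bending regime \cite{NR}. The closest work at finite strain, and our starting point, is that of {\sc Kru\v z\'ik \& Voso} \cite{KV}. They take $\delta=1$, let $\eps\to0$ in a time-delayed approximation of \eqref{bulk}, and then remove the delay. The outcome is a measure-valued solution on a short time interval. Their limit retains the second gradient, which gives compactness of the deformation gradients and rules out fine wrinkling.

We study the case $\delta\to0$, in which the limit has no bending stiffness. Compactness is then lost, and there is a second obstacle. Relaxation is a property of minimizers, whereas a solution of \eqref{bulk} may stay flat under compression forever. Hence tension-field theory cannot be the limit for all data. We prove that it is the limit for generic data. The limit problem, for the mid-surface $y$, the strain $C$, and a plane stress $S$, is
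\begin{equation}\label{TF}
\begin{gathered}
-\dv(2\nabla y\,S)=f,\qquad \nu\dot C+DW(C)=S+Z,\\
S\ge0,\qquad M:=\widehat C-\nabla y^T\nabla y\ge0,\qquad S:M=0 .
\end{gathered}
\end{equation}
Here $\widehat C$ is the in-plane block of $C$. The \emph{slack} $M$ measures the length stored in infinitesimal wrinkles.

\medskip
\noindent{\bf Main Theorem} (informal). {\it Let $T>0$ be arbitrary. In {\rm i)--iii)}, the body starts from its reference configuration.
\begin{enumerate}
\item[i)] Problem \eqref{TF} is solvable for all data. The strain and the stress are unique, and the strain depends continuously on the data {\rm(Theorem \ref{T2})}.
\item[ii)] For $(f,Z)$ in a dense $G_\delta$ subset of the space of data, every sequence of energy solutions of \eqref{bulk} with $(\eps,\delta,\rho)\to0$ converges strongly on $[0,T]$ to the unique solution of \eqref{TF} {\rm(Theorem \ref{T4})}.
\item[iii)] For arbitrary data, there is a vanishing perturbation after which the strains of all energy solutions converge to the strain of \eqref{TF} {\rm(Corollary \ref{Cor})}.
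\item[iv)] For fixed $\rho\ge0$, all well-prepared energy solutions converge, with a rate, to any smooth solution of the dynamic membrane equations whose stress is positive definite {\rm(Theorem \ref{T1})}.
\end{enumerate}}
\medskip

By i) and ii), the strain given by \eqref{TF} is the only function of the data that is continuous and agrees with the three-dimensional limit on a residual set.

Call a membrane motion \emph{taut} if it is smooth and its stress is positive definite. A relative energy estimate shows that bulk solutions stay near a taut motion whenever their data are near its data. The central step is that the data of taut motions are dense \emph{in the same norm} (Theorem \ref{T3}), although solutions of \eqref{TF} may be slack, folded, or wrinkled in a direction that turns with time. A Baire argument then concludes the proof.

Several ingredients are classical. The relative energy method goes back to \cite{Dafermos}. Variations in the deformed configuration were used for singular energies in \cite{Ball}, and for plates in \cite{MS}. We absorb slack by adding rank-one metrics, as {\sc Nash} did \cite{Nash}, and we remove creases by the Smale-Hirsch theorem \cite{Smale,Hirsch}. Approximation by immersions also enters the static theory \cite{AHM,NPP}. The category argument is modeled on that of {\sc Orlicz} \cite{Orlicz} for ordinary differential equations. For related results, see \cite{KSS} on typical short maps and \cite{SV} on overdamped strings with nonnegative tension.

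Section \ref{S2} describes the model, and Section \ref{S3} contains the definitions and the statements. Sections \ref{S4}--\ref{S7} give the proofs. The appendix proves the existence of bulk solutions for $\delta>0$.

\section{Model}\label{S2}

\subsection{Notation}
Let $\omega\subset\R^2$ be a bounded Lipschitz domain, $\Omega=\omega\times(-\frac12,\frac12)$, and $P=\partial\omega\times(-\frac12,\frac12)$. We write $x=(x',x_3)$, $\id_\eps(x)=(x',\eps x_3)$, and $\id(x')=(x',0)$. We set $\nabla_\eps=(\partial_1,\partial_2,\eps^{-1}\partial_3)$ and $\nabla_\eps^2=\nabla_\eps\nabla_\eps$. Functions on $\omega$ are extended constantly in $x_3$, and $\bar u$ is the mean of $u$ in $x_3$. A dot is a time derivative. The norm and the scalar product of $L^2$ in space are $\|\cdot\|$ and $(\cdot,\cdot)$. We abbreviate $L^p(0,T;L^s)$ by $L^pL^s$, and similarly for other spaces. The constant $c$ may change from line to line.

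The space $\Sy^n$ of symmetric matrices is ordered in the sense of quadratic forms. The upper left $2\times2$ block of $C\in\Sy^3$ is $\widehat C$. \emph{A matrix $S\in\Sy^2$ is identified with its extension by zero to $\Sy^3$.} The identities of $\Sy^3$ and $\Sy^2$ are $I$ and $I_2$. Every $X\in\Sy^2$ has a unique decomposition $X=X_+-X_-$ with $X_\pm\ge0$ and $X_+:X_-=0$, and then $X_+X_-=0$.

\subsection{Assumptions}
We fix $T,\nu,a>0$ and $q>3$. For $C>0$ we let
\[
W(C)=W_0(C)+(\det C)^{-a/2},
\]
where $W_0\in C^\infty(\Sy^3;[0,\infty))$ has bounded second derivatives. It need not be convex. The constitutive law of \cite{KV} corresponds to a St.~Venant-Kirchhoff energy $W_0$ and $\nu=2$. The second summand of $W$ is convex, and
\[
DW=DW_0-N,\qquad N(C):=\tfrac a2(\det C)^{-a/2}C^{-1}.
\]
Note that
\begin{equation}\label{Nmon}
0<N(C')\le N(C)\qquad\text{if }C'\ge C>0 .
\end{equation}

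Let $V=W_0^{1,4}(\omega;\R^3)$. The data $d=(f,Z)$ belong to
\[
\X=W^{1,1}(0,T;V')\times L^2((0,T)\times\omega;\Sy^3).
\]
This is the space in which the work of the data is controlled by the energy and the dissipation. The closed subspace defined by $f(0)=0$ is $\X_0$. For $z\in L^\infty(0,T;V)$ with a given initial value, the work of $f$ is
\[
\mathcal W_t(f,z)=\langle f(t),z(t)\rangle-\langle f(0),z(0)\rangle-\int_0^t\langle\dot f,z\rangle .
\]

\subsection{Scaled configuration}
We rescale \eqref{bulk} to $\Omega$. For $u:[0,T]\times\Omega\to\R^3$ and data $(f,Z)$, we write
\[
F_\eps=\nabla_\eps u,\qquad C_\eps=F_\eps^TF_\eps,\qquad \Sigma_\eps=DW(C_\eps)+\nu\dot C_\eps-Z .
\]
The energy per unit thickness is
\[
E_\eps(t)=\int_\Omega\frac\rho2|\dot u|^2+W(C_\eps)+\frac\delta q|\nabla^2_\eps u|^q .
\]
Terms multiplied by $\rho$ or $\delta$ are omitted when that parameter is zero. As in \cite{LDR}, self-contact is not modeled.

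\subsection{Membrane configuration}
A membrane without slack is described by an immersion $y$ and a director $b$ with $\det(\nabla y|b)>0$. Let $g=\nabla y^T\nabla y$, and let $n$ be the unit vector in the direction of $\partial_1y\times\partial_2y$. There are unique $\beta\in\R^2$ and $\gamma>0$ such that
\begin{equation}\label{director}
b=\nabla y\,\beta+\gamma n,\qquad
(\nabla y|b)^T(\nabla y|b)=\mathbf C(g,\beta,\gamma):=
\begin{pmatrix}g&g\beta\\(g\beta)^T&\beta\cdot g\beta+\gamma^2\end{pmatrix}.
\end{equation}
The map $\mathbf C$ is a diffeomorphism from $\{g>0,\ \gamma>0\}$ onto the positive definite matrices. Hence $b$ is a smooth function of $\nabla y$ and of the strain, a fact also used in \cite{KV}.

\section{Preliminaries and main results}\label{S3}

\subsection{Auxiliary results}
For matrices $F,F'$ and symmetric $S,S'$, let $\Delta$ denote the difference between an unprimed and a primed quantity. Expanding both sides gives
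\begin{equation}\label{mono}
2\Delta(FS):\Delta F=\Delta S:\Delta(F^TF)+(S+S'):\Delta F^T\Delta F .
\end{equation}
We set $W(C'|C)=W(C')-W(C)-DW(C):(C'-C)$. For $3\times3$ matrices with positive determinant, we set
\[
\Phi(F',F)=|F'-F|^2+|F'-F|^4+\bigl|(\det F')^{-a/2}-(\det F)^{-a/2}\bigr|^2 .
\]

\begin{lemma}[Coercivity under tension]\label{coer}
Let $F$ range over a compact set of matrices with positive determinant, and $S$ over a compact set of positive definite matrices in $\Sy^2$. There are $\Lambda,c>0$ such that, whenever $\det F'>0$,
\[
c^{-1}\Phi(F',F)\le W(C'|C)+S:G^TG+\Lambda|H|^2\le c\,\Phi(F',F).
\]
Here $C=F^TF$, $C'=F'^TF'$, $G=F'-F$, and $H=C'-C$.
\end{lemma}

\begin{proof}
Let $G'$ consist of the first two columns of $G$. The contribution of $W_0$ to $W(C'|C)$ is at least $-c|H|^2$. That of the convex summand is nonnegative, and at least $(\det F')^{-a}-c(1+|H|)$. For large $\Lambda$, the middle expression thus controls $|G'|^2+|H|^2$.

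If this quantity is small, \eqref{director} gives $\Phi\le c|G|^2\le c(|G'|^2+|H|^2)$. Otherwise the middle expression controls $1+|H|^2+(\det F')^{-a}$, and hence $\Phi$. The upper bound follows from Taylor's formula in the first case and from the growth of $W$ in the second.
\end{proof}

\begin{lemma}\label{pos}
The map $X\mapsto X_+$ is continuous on $H^1(0,T;\Sy^2)$.
\end{lemma}

\begin{proof}
Let $X_n\to X$ in $H^1$. The positive part is $1$-Lipschitz, so $|\partial_t(X_n)_+|\le|\dot X_n|$. On $\{X=0\}$ we have $\dot X=\partial_tX_+=0$ a.e., and the derivatives converge in $L^2$ there. Near any other time, $X$ is definite or has simple eigenvalues. The first case is trivial. In the second, eigenvalues and eigenprojections are smooth functions of the matrix, and local convergence follows from the continuity of the scalar positive part on $H^1$. Since $|\dot X_n|^2$ is equiintegrable, the claim follows.
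\end{proof}

We use the Smale-Hirsch theorem in the following form \cite{Smale,Hirsch,EM}. A \emph{regular homotopy} is a family of immersions that is jointly smooth in $t\in[0,T]$ and in space.

\begin{theorem}[Covering homotopy]\label{CH}
Let $k<n$, let $U\subset\R^k$ be a closed ball, and let $h_0$ be a smooth immersion of a neighborhood of $U$ into $\R^n$. Every regular homotopy of a neighborhood of $\partial U$ that starts at $h_0$ agrees near $\partial U$ with a regular homotopy of $U$ that starts at $h_0$.
\end{theorem}

\subsection{Notions of solutions}

\begin{definition}[Bulk energy solutions]\label{Dbulk}
Let $(f,Z)\in\X$, and let $(u_0,v_0)$ be initial values with finite energy $E_\eps(0)$. An energy solution is a map $u\in C^0([0,T]\times\bar\Omega)\cap L^\infty W^{1,4}$ with the following properties.
\begin{enumerate}
\item[i)] One has $u=\id_\eps$ on $P$, $\det F_\eps>0$ a.e., $E_\eps\in L^\infty(0,T)$, and $C_\eps\in H^1L^2$. Moreover, $u(0)=u_0$ and $C_\eps(0)=\nabla_\eps u_0^T\nabla_\eps u_0$.
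\item[ii)] For a.e.\ $t$,
\begin{equation}\label{EI}
E_\eps(t)\le E_\eps(0)+\int_0^t(Z-\nu\dot C_\eps,\dot C_\eps)+\mathcal W_t(f,\bar u-\id).
\end{equation}
\item[iii)] The identity
\begin{multline}\label{mom}
\int_0^T\!\!\int_\Omega 2F_\eps\Sigma_\eps:\nabla_\eps\varphi+\delta|\nabla_\eps^2u|^{q-2}\nabla_\eps^2u:\nabla_\eps^2\varphi-\rho\,\dot u\cdot\dot\varphi\\
=\rho(v_0,\varphi(0))+\int_0^T\langle f,\bar\varphi\rangle
\end{multline}
holds for every $\varphi\in L^\infty W^{1,4}$ that vanishes near $P$ and near $t=T$ and satisfies $\rho\dot\varphi\in L^2L^2$, $\delta\nabla_\eps^2\varphi\in L^\infty L^q$, and $\nabla_\eps\varphi=AF_\eps$ for a bounded matrix field $A$.
\end{enumerate}
\end{definition}

The last condition makes \eqref{mom} meaningful for $\delta=0$, since $F_\eps\Sigma_\eps F_\eps^T$ is integrable. If $\delta>0$ and $a>3q/(q-3)$, as in \cite{KV}, then energy solutions starting from $(\id_\eps,0)$ exist for all data (Proposition \ref{exist}).

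\begin{definition}[Tension-field solutions]\label{DTF}
A tension-field solution with data $(f,Z)\in\X_0$ is a triple $(y,C,S)$ with
\[
y-\id\in L^\infty(0,T;V),\quad C\in H^1(0,T;L^2(\omega;\Sy^3)),\quad S\in L^2((0,T)\times\omega;\Sy^2),
\]
such that $C>0$ a.e., $C(0)=I$, and \eqref{TF} holds for a.e.\ $t$. The first equation is understood in $V'$, and the other relations a.e.\ in $\omega$.
\end{definition}

\begin{definition}[Taut motions]
A taut motion $m=(y,b,S)$ consists of maps $y,b:[0,T]\times\bar\omega\to\R^3$ with smooth extensions to $\R\times\R^2$, and of a field $S$ with $S,\dot S\in L^\infty((0,T)\times\omega;\Sy^2)$. We require that $y=\id$ on $\partial\omega$, that $F=(\nabla y|b)$ has positive determinant on $[0,T]\times\bar\omega$, and that $S\ge\sigma I_2$ for some $\sigma>0$. With $C=F^TF$, its data are
\[
d(m)=\bigl(-\dv(2\nabla y\,S),\ \nu\dot C+DW(C)-S\bigr).
\]
We denote by $\mathcal T$ the set of taut motions with $y(0)=\id$, $b(0)=e_3$, and $d(m)\in\X_0$.
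\end{definition}

Every $m\in\mathcal T$ gives a tension-field solution with $M=0$. A taut motion also solves the dynamic membrane equations
\begin{equation}\label{dyn}
\rho\ddot y-\dv(2\nabla y\,S)=f,\qquad S=DW(C)+\nu\dot C-Z,\qquad C=(\nabla y|b)^T(\nabla y|b),
\end{equation}
with $(f,Z)=d_\rho(m):=d(m)+(\rho\ddot y,0)$. The equation for $b$ is the requirement that the third column of $S$ be zero.

\subsection{Main results}

\begin{theorem}[Dynamic membrane limit under tension]\label{T1}
For every taut motion $m$ and every $\rho^*>0$, there is $K\ge1$ with the following property. Let $u$ be an energy solution with parameters $\eps>0$, $\delta\ge0$, $\rho\in[0,\rho^*]$ and data $d\in\X$. Set
\[
\mathcal R(t)=\int_\Omega\rho|\dot u-\dot y|^2+\Phi(F_\eps,F)+\delta|\nabla_\eps^2u|^q,
\]
where $\mathcal R(0)$ is computed from $(u_0,v_0)$. If
\[
\theta:=\mathcal R(0)+\|d-d_\rho(m)\|_\X+\eps+\delta^{1/(7q+1)}\le K^{-1},
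\]
then $\|\mathcal R\|_{L^\infty(0,T)}+\|\dot C_\eps-\dot C\|_{L^2L^2}^2\le K\theta$.
\end{theorem}

\begin{theorem}[Well-posedness of the tension-field problem]\label{T2}
For every $d\in\X_0$ there is a tension-field solution. Any two solutions with data $d,d'$ satisfy
\begin{equation}\label{stab}
\sup_t\|\Delta C\|^2+\int_0^T\!\!\int_\omega(S+S'):\Delta(\nabla y)^T\Delta(\nabla y)\le c\,\|d-d'\|_\X,
\end{equation}
where $c$ depends on the data only through a bound on their norms. In particular, $C$, $S$, and $\nabla y\,S$ are determined by $d$.
\end{theorem}

\begin{theorem}[Density of taut motions]\label{T3}
The set $\{d(m):m\in\mathcal T\}$ is dense in $\X_0$.
\end{theorem}

\begin{theorem}[Generic membrane limit]\label{T4}
There is a dense $G_\delta$ set $\mathcal G\subset\X_0$ such that the following holds for every $d\in\mathcal G$.
\begin{enumerate}
\item[i)] The tension-field solution $(y,C,S)$ is unique, and $M=0$. Thus, with $b$ given by \eqref{director}, it is a weak solution of \eqref{dyn} with $\rho=0$ and $S\ge0$.
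\item[ii)] Let $(\eps_n,\delta_n,\rho_n)\to0$ and $d_n\to d$ in $\X$. Let $u_n$ be any energy solutions with these parameters and data, starting from $(\id_{\eps_n},0)$. Then $u_n\to y$ uniformly, and
\[
\nabla_{\eps_n}u_n\to(\nabla y|b)\ \text{ in }L^\infty L^4,\qquad C_{\eps_n}\to C\ \text{ in }H^1L^2 .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Arbitrary data with vanishing imperfections]\label{Cor}
Let $d\in\X_0$, with tension-field strain $C$ and stress $S$, and let $(\eps_n,\delta_n,\rho_n)\to0$. There are smooth data $d_n\to d$ in $\X_0$ such that all corresponding energy solutions $u_n$ starting from $(\id_{\eps_n},0)$ satisfy $C_{\eps_n}\to C$ in $C^0([0,T];L^2)$. They are bounded in $L^\infty W^{1,4}$, and $(y,C,S)$ is a tension-field solution for each of their weak-$*$ limit points $y$.
\end{corollary}

\begin{remark}\rm
i) \emph{Genericity cannot be dropped.} For $f=0$ and $Z=DW(I)+I_2$, the flat state $u=\id_\eps$ is an energy solution for all $\eps,\delta,\rho$. Its strain is $I$. The tension-field strain is not identically $I$, since that would force $S=-I_2$.

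ii) \emph{The slack cannot be dropped.} Let $y=\id$, $C={\rm diag}(1,1+t,1)$, and $S=e_1\otimes e_1$, and define $f=0$ and $Z$ by \eqref{TF}. By Theorem \ref{T2}, every solution with these data has $\partial_1y=e_1$. Hence $y=\id$ and $M=t\,e_2\otimes e_2$. For nearby data in $\mathcal G$, this slack is realized by actual wrinkles.

iii) \emph{Limitations.} Theorem \ref{T4} requires vanishing inertia; for fixed $\rho>0$ we prove only Theorem \ref{T1}. Genericity refers to the pair $(f,Z)$, and we do not know whether it holds within the subspace $Z=0$. For $\delta=0$ the results apply to every energy solution, but we do not prove that one exists.
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{S4}

Write $d=(f_\eps,Z_\eps)$ and $d(m)=(f,Z)$, and set
\[
w=u-y,\qquad G=F_\eps-F,\qquad H=C_\eps-C,\qquad \ell=f_\eps-f-\rho\ddot y .
\]
Constants may depend on $m$ and $\rho^*$, and $\theta\le1$ is small. Inequality \eqref{EI} and $|F_\eps|^2={\rm tr}\,C_\eps$ give
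\[
\|\dot C_\eps\|_{L^2L^2}^2\le c(1+\|F_\eps\|_{L^\infty L^4}),\qquad \|F_\eps\|^2_{L^\infty L^4}\le c(1+\|\dot C_\eps\|_{L^2L^2}).
\]
Hence $\|F_\eps\|_{L^\infty L^4}\le c$. Since $|w|\le\eps$ on $P$ and $\partial_3w=\eps F_\eps e_3$, the Poincar\'e and Morrey inequalities on $\Omega$ yield, for $t=0$ and for a.e.\ $t$,
\begin{equation}\label{w}
\|w\|\le c(\|G\|+\eps),\qquad \|w\|_{L^\infty}\le c(\|G\|_{L^4}+\eps).
\end{equation}

\subsection{The test function}
The velocity $\dot y$ is not admissible in \eqref{mom}. We replace it by the Eulerian velocity of the motion, evaluated at $u$. Since $y$ need not be injective, this velocity is defined only locally.

Let $Y(t,x)=y(t,x')+x_3b(t,x')$. By compactness and the inverse function theorem, there are $r_0,r_1>0$ such that, for all $(t,x')\in[0,T]\times\bar\omega$, the map $Y(t,\cdot)$ is a diffeomorphism on $B_{2r_1}(x',0)$, with uniform bounds, and the image of $B_{r_1}(x',0)$ contains $B_{r_0}(y(t,x'))$. For $p$ in the latter ball, let $\zeta(t,x',p)\in B_{r_1}(x',0)$ be its preimage. Then $\zeta$ is smooth in $(t,p)$ and \emph{locally independent of $x'$}. Moreover, $|\zeta-(x',0)|\le c|p-y(t,x')|$.

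Let $t^*\le T$ be maximal such that $|w|\le r_0/2$ on $[0,t^*]\times\bar\Omega$. By \eqref{w} and continuity, $t^*>0$ for small $\theta$. Put
\[
\Gamma=\partial\omega\times\{0\},\qquad r=c_1\eps+\delta^{1/(7q+1)},
\]
with $c_1\ge1$ to be fixed. Choose a smooth $\chi:\R^3\to[0,1]$ that vanishes within distance $r$ of $\Gamma$, equals $1$ beyond distance $2r$, and satisfies $|\nabla^j\chi|\le cr^{-j}$ for $j=1,2$. For $t\le t^*$, define
\[
v(t,x',p)=(\chi\dot Y)(t,\zeta(t,x',p)),\qquad \varphi=v(t,x',u),\qquad A=\nabla_pv(t,x',u).
\]
As $u$ is continuous, $\varphi$ is locally the composition of $u$ with a smooth map, so $\nabla_\eps\varphi=AF_\eps$. On $P$ we have $\dist(\zeta,\Gamma)\le c\eps$. For large $c_1$, the function $\varphi$ therefore vanishes near $P$.

Both $\dot Y$ and $\ddot Y$ vanish on $\Gamma$, so they are $O(r)$ where $\chi\ne1$. It follows that $|\nabla_pv|\le c$ and $|\nabla_p^2v|\le c/r$. The chain rule gives
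\[
\partial_tv+\nabla_pv\,v=\ddot Y(t,\zeta)+O(r),\qquad \dot\varphi=(\partial_tv+\nabla_pv\,v)+A(\dot u-\varphi),
\]
where the second identity is needed only if $\rho>0$. Consequently,
\begin{equation}\label{phi}
\begin{gathered}
|A|\le c,\qquad |\varphi-\dot y|\le c(|w|+r),\qquad |\dot\varphi-\ddot y|\le c(|\dot u-\varphi|+|w|+r),\\
|\nabla_\eps^2\varphi|\le c|\nabla^2_\eps u|+cr^{-1}|F_\eps|^2 .
\end{gathered}
\end{equation}

We claim that $\alpha:=|A-\dot FF^{-1}|$ satisfies
\begin{equation}\label{alpha}
\|\alpha\|^2\le c(\|G\|^2+r).
\end{equation}
Where $\dist(\zeta,\Gamma)>2r$, we have $A=(\nabla\dot Y\,\nabla Y^{-1})(t,\zeta)$, so $\alpha\le c|w|$. On the remaining set, $\alpha\le c$ and $s:=\dist(x',\partial\omega)\le2r+c|w|$. That set has measure at most
\[
cr+c\int_{\{s>4r\}}\frac{|w|^2}{s^2}.
\]
Now $|w|\le|\bar w|+c\eps(1+\overline{|G|})$ and $\int_{\{s>4r\}}s^{-2}\le c/r$. Hardy's inequality for $\bar w\in V$ and $\eps\le r$ give \eqref{alpha}.

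\subsection{Relative energy inequality}
Set
\begin{gather*}
\mathcal E=\int_\Omega\frac\rho2|\dot u-\varphi|^2+W(C_\eps|C)+S:G^TG+\frac\delta q|\nabla_\eps^2u|^q,\\
L=F_\eps^T(A+A^T)F_\eps,\qquad Q=\delta|\nabla_\eps^2u|^{q-2}\nabla_\eps^2u:\nabla_\eps^2\varphi .
\end{gather*}
For a.e.\ $t<t^*$, we have
\begin{align*}
\Bigl[\frac\rho2\|\varphi\|^2-\rho(\dot u,\varphi)\Bigr]_0^t&=\int_0^t\Bigl((\Sigma_\eps,L)+\int_\Omega Q-\rho(\dot u-\varphi,\dot\varphi)-\langle f_\eps,\bar\varphi\rangle\Bigr),\\
-\Bigl[\int_\Omega W(C)+DW(C):H\Bigr]_0^t&=-\int_0^t\Bigl((DW(C),\dot C_\eps)+(D^2W(C)H,\dot C)\Bigr),\\
\bigl[(S,G^TG)\bigr]_0^t&=\int_0^t\Bigl((S,\dot H)+(\dot S,G^TG)-2(GS,\dot F)\Bigr)-\mathcal W_t(f,\bar w).
\end{align*}
The first identity is \eqref{mom}, tested with $\varphi$ times a cutoff in time. The second is the chain rule. The third needs no time derivative of $G$. It follows from $(S,G^TG)=(S,H)-\langle f,\bar w\rangle$ and
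\[
(\dot S,H)=(\dot S,G^TG)+\langle\dot f,\bar w\rangle-2(GS,\dot F).
\]

We add the three identities to \eqref{EI}. The load terms sum to
\[
\mathcal W_t(\ell,\bar w)+\int_0^t\Bigl(\rho(\ddot y,\dot u-\varphi)-2(FS,\nabla_\eps\varphi-\dot F)-\langle\ell,\bar\varphi-\dot y\rangle\Bigr).
\]
The terms containing $\ell$ are at most $c\theta$, because $\bar w$ and $\bar\varphi-\dot y$ are bounded in $L^\infty(0,T;V)$. We also insert
\begin{gather*}
\Sigma_\eps=S+DW(C_\eps)-DW(C)+\nu\dot H-(Z_\eps-Z),\\
S:(L-\dot C)-2FS:(\nabla_\eps\varphi-\dot F)-2GS:\dot F=2GS:(\nabla_\eps\varphi-\dot F).
\end{gather*}
The result is
\begin{equation}\label{REI}
\mathcal E(t)\le\mathcal E(0)+c\theta+\int_0^t\!\!\int_\Omega(R_1+R_2+R_3+Q),
\end{equation}
where
\begin{align*}
R_1&=(DW(C_\eps)-DW(C)):L-D^2W(C)H:\dot C,\\
R_2&=(Z_\eps-Z-\nu\dot H):\bigl(\dot H-(L-\dot C)\bigr),\\
R_3&=\dot S:G^TG+2GS:(\nabla_\eps\varphi-\dot F)-\rho(\dot\varphi-\ddot y)\cdot(\dot u-\varphi).
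\end{align*}

\subsection{Estimates of the remainders}
Write $\Phi=\Phi(F_\eps,F)$. From $\nabla_\eps\varphi-\dot F=AG+(A-\dot FF^{-1})F$, we get
\[
|\nabla_\eps\varphi-\dot F|\le c(|G|+\alpha),\qquad |L-\dot C|\le c(|G|+|G|^2+\alpha).
\]
Where $|G|$ is below a small fixed constant, Taylor's formula gives $|R_1|\le c(|G|^2+\alpha^2)$. Elsewhere we use
\[
N(C_\eps):L=a(\det F_\eps)^{-a}\,{\rm tr}\,A,
\]
which gives $|R_1|\le c(1+|G|^4+(\det F_\eps)^{-a})\le c\Phi$. Young's inequality and \eqref{phi} then imply
\[
R_1+R_2+R_3\le-\frac\nu2|\dot H|^2+c\bigl(\Phi+\alpha^2+|Z_\eps-Z|^2+\rho|\dot u-\varphi|^2+|w|^2+r^2\bigr).
\]

The Gagliardo-Nirenberg inequality on $\Omega$ interpolates $L^{2q}$ between $W^{1,q}$ and $L^4$ with exponent $(3q-6)/(7q-12)\le3/7$. Hence $\|F_\eps\|_{L^{2q}}^2\le c(1+\|\nabla_\eps^2u\|_{L^q}^{6/7})$. By \eqref{phi} and Young's inequality,
\[
\int_\Omega Q\le c\delta\|\nabla^2_\eps u\|_{L^q}^q+c\delta r^{-7q}\le c\delta\|\nabla^2_\eps u\|_{L^q}^q+cr .
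\]

\subsection{Conclusion}
Add $\Lambda\|H(t)\|^2$ to both sides of \eqref{REI}, with $\Lambda$ from Lemma \ref{coer}. Its derivative is at most $\frac\nu4\|\dot H\|^2+c\|H\|^2$. By that lemma, \eqref{w}, and \eqref{phi}, the quantities $\mathcal E+\Lambda\|H\|^2+r$ and $\mathcal R+r$ are comparable. Since $r\le c\theta$, estimate \eqref{alpha} and Gronwall's lemma give
\[
\mathcal R(t)+\int_0^t\|\dot H\|^2\le c\theta\qquad\text{for a.e. }t<t^* .
\]
For small $\theta$, \eqref{w} and continuity now imply $|w|\le r_0/4$ on $[0,t^*]\times\bar\Omega$. Therefore $t^*=T$. \qed

\section{Proof of Theorem \ref{T2}}\label{S5}

In this section and the next, $F=\nabla y$ is a $3\times2$ matrix and $g=F^TF$. For $\eta\in[0,1]$, an \emph{$\eta$-solution} is defined as in Definition \ref{DTF}, but with
\[
M=\widehat C+\eta S-g,\qquad \eta S\in H^1L^2,\qquad \eta S(0)=0 .
\]
Tension-field solutions are $0$-solutions.

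\subsection{Estimates}
Every $\eta$-solution satisfies, for a.e.\ $t$,
\begin{equation}\label{EE}
\int_\omega\bigl(W(C(t))-W(I)\bigr)+\frac\eta2\|S(t)\|^2+\nu\int_0^t\|\dot C\|^2=\int_0^t(Z,\dot C)+\mathcal W_t(f,y-\id).
\end{equation}
To prove this, put $C^*=C+\eta S$. For a.e.\ $s$ and $t$, the sign conditions give
\[
(S(t),C^*(s)-C^*(t))\ge(S(t),g(s)-g(t))\ge\langle f(t),y(s)-y(t)\rangle .
\]
Take $s=t+h$, integrate against $0\le\psi\in C_c^\infty(0,T)$, divide by $h$, and let $h\to0$ from both sides. We obtain
\[
\int_0^T\psi\,(S,\dot C^*)=-\int_0^T\langle\partial_t(\psi f),y-\id\rangle .
\]
Now use $S=\nu\dot C+DW(C)-Z$ and the chain rule for convex functionals \cite[Lemme 3.3]{Brezis}. This proves \eqref{EE} up to a constant. The constant is zero, as one sees by letting $t\to0$ and using $f(0)=0$.

Next, $g\le\widehat C+\eta S$ implies $\|F\|^2_{L^\infty L^4}\le c(1+\|\dot C\|_{L^2L^2}+\eta\|S\|_{L^\infty L^2})$. Also, $S:N(C)\ge0$ implies
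\begin{equation}\label{SN}
|S|^2+|N(C)|^2\le|\nu\dot C+DW_0(C)-Z|^2 .
\end{equation}
Together with \eqref{EE}, these inequalities yield
\begin{equation}\label{bd}
\|F\|_{L^\infty L^4}+\|C\|_{H^1L^2}+\|S\|_{L^2L^2}+\|N(C)\|_{L^2L^2}\le c,
\end{equation}
with $c$ independent of $\eta$ and uniform for bounded data.

Consider now an $\eta$-solution and an $\eta'$-solution. Since $-\Delta S:\Delta M=S:M'+S':M\ge0$, and since $D^2W$ is bounded below,
\begin{align*}
\Delta S:\Delta g&\ge\Delta S:\Delta C-(\eta+\eta')S:S',\\
\Delta S:\Delta C&\ge\tfrac\nu2\partial_t|\Delta C|^2-c|\Delta C|^2-\Delta Z:\Delta C .
\end{align*}
Test the difference of the force balances with $y-y'$. By \eqref{mono}, \eqref{bd}, and Gronwall's lemma,
\begin{equation}\label{stabeta}
\sup_t\|\Delta C\|^2+\int_0^T\!\!\int_\omega(S+S'):\Delta F^T\Delta F\le c\bigl(\|d-d'\|_\X+\eta+\eta'\bigr).
\end{equation}
This contains \eqref{stab}, and the uniqueness statements follow.

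\subsection{Passage to the limit}

\begin{lemma}\label{clos}
Let $(y_n,C_n,S_n)$ be $\eta_n$-solutions with data $d_n\to d$ in $\X_0$, where $0\le\eta_n\to0$. Then $C_n\to C$ in $C^0([0,T];L^2)$ and $S_n\rightharpoonup S$ in $L^2L^2$. For every weak-$*$ limit point $y$ of $y_n$ in $L^\infty W^{1,4}$, the triple $(y,C,S)$ is a tension-field solution with data $d$. Moreover, $|N(C_n)|^2$ is equiintegrable on $(0,T')\times\omega$ for every $T'<T$.
\end{lemma}

\begin{proof}
The strains converge by \eqref{stabeta}. By \eqref{bd} and Fatou's lemma, $C>0$ a.e.\ and $N(C_n)\rightharpoonup N(C)$ in $L^2L^2$. Hence $S_n$ converges weakly and the constitutive equation holds in the limit. Pass to a subsequence along which $y_n$ converges weakly-$*$ to $y$. The convex constraints $S\ge0$ and $g\le\widehat C$ are preserved.

Apply \eqref{stabeta} to the indices $n$ and $k$, discard the nonnegative term containing $S_k$, and let $k\to\infty$. Weak lower semicontinuity gives
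\[
\bigl\|(F_n-F)S_n^{1/2}\bigr\|_{L^2L^2}\to0 .
\]
Thus $F_nS_n-FS_n\to0$ and $S_n:(g_n-g)\to0$ in $L^1L^1$. We can therefore pass to the limit in the force balance and in $\iint S_n:(\widehat C_n+\eta_nS_n-g_n)=0$. So the limit is a solution.

Finally, integrate \eqref{EE} over $t\in(0,T)$. The right-hand sides converge, and the limit satisfies the same identity. By Fatou's lemma for $W(C_n)$,
\[
\limsup_n\int_0^T(T-t)\|\dot C_n\|^2\le\int_0^T(T-t)\|\dot C\|^2 .
\]
Hence $\dot C_n\to\dot C$ strongly in $L^2((0,T')\times\omega)$, and the last claim follows from \eqref{SN}.
\end{proof}

\subsection{A regularized problem}\label{reg}
Call data \emph{regular} if they are smooth in time with values in $V'\times L^2$, and if $f=0$ and $Z=DW(I)$ near $t=0$. Such data are dense in $\X_0$. Fix regular data and $\eta\in(0,1]$.

Given $t$ and $C\in L^2(\omega;\Sy^3)$, let $y\in\id+V$ minimize
\[
\int_\omega\frac1{2\eta}|(g-\widehat C)_+|^2+\eta\Bigl(\frac{|F|^2}2+\frac{|F|^4}4\Bigr)-\langle f(t),y-\id\rangle .
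\]
This functional is coercive. It is strictly convex because $F\mapsto F^TF$ is convex for the matrix order and $X\mapsto|X_+|^2$ is convex and nondecreasing. With $B(F)=(1+|F|^2)F$, the minimizer satisfies
\[
-\dv\bigl(2FS+\eta B(F)\bigr)=f(t),\qquad S=S(t,C):=\eta^{-1}(g-\widehat C)_+ .
\]
For two pairs $(t,C)$ and $(t',C')$, identity \eqref{mono} gives
\begin{equation}\label{lip}
(\Delta S,\Delta C)+\eta\|\Delta S\|^2+\frac\eta2\int_\omega(1+|F|^2)|\Delta F|^2\le\langle\Delta f,y-y'\rangle .
\end{equation}
Thus $S(t,C)$ is continuous in $t$ and Lipschitz in $C$, with values in $L^2$.

The operator $-N$ is the subdifferential of a convex lower semicontinuous functional on $L^2$. By \cite[Th\'eor\`eme 3.6]{Brezis} and a contraction argument for the Lipschitz terms, the problem
\[
\nu\dot C-N(C)=S(t,C)-DW_0(C)+Z,\qquad C(0)=I,
\]
has a unique solution $C\in H^1L^2$. Near $t=0$ we have $(y,C,S)=(\id,I,0)$. We extend the solution and the data constantly to negative times.

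Let $J=\|F\|_{L^\infty L^4}$, which is finite. Apply \eqref{lip} at the times $t$ and $t-h$. Summation by parts gives
\[
\Bigl|\int_0^t\langle f(s)-f(s-h),y(s)-y(s-h)\rangle\,ds\Bigr|\le ch^2(1+J).
\]
Bound $(\Delta S,\Delta C)$ from below as before, apply Gronwall's lemma, divide by $h^2$, and let $h\to0$. We obtain
\begin{equation}\label{time}
\|\dot C\|_{L^\infty L^2}^2+\eta\|\dot S\|_{L^2L^2}^2+\eta\|(1+|F|)\dot F\|_{L^2L^2}^2\le c(1+J).
\end{equation}
Since $g\le\widehat C+\eta S$, this implies $J^2\le c(1+J)^{1/2}$. Hence $J\le c$ uniformly in $\eta$.

The triple just constructed, denoted by $(y_\eta,C_\eta,S_\eta)$, is an $\eta$-solution with data $(f_\eta,Z)$, where $f_\eta=f+\eta\dv B(F_\eta)$. By H\"older's inequality and \eqref{time},
\[
\eta\|\partial_tB(F_\eta)\|_{L^2L^{4/3}}\le c\eta(1+J)\|(1+|F_\eta|)\dot F_\eta\|_{L^2L^2}\le c\sqrt\eta .
\]
So $(f_\eta,Z)\to(f,Z)$ in $\X_0$, and Lemma \ref{clos} gives a solution for regular data. A second application, with $\eta_n=0$, gives a solution for all data. \qed

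\section{Proof of Theorem \ref{T3}}\label{S6}

A \emph{polyhedral motion} is a continuous map $y:[0,T]\times\R^2\to\R^3$ with the following properties. It is Lipschitz in time. It is affine in space, with gradient of rank two, on each triangle of a time-independent, locally finite triangulation. It equals $\id$ near $t=0$ and outside a compact subset of $\omega$.

We first approximate the data by those of a polyhedral tension-field solution. We then turn its slack into wrinkles, and finally smooth the creases.

\subsection{Reduction to polyhedral solutions}

\begin{lemma}\label{poly}
For a dense set of data in $\X_0$, there is a tension-field solution in which $y$ is a polyhedral motion. The fields $C$ and $S$ are Lipschitz in time and constant in space on each triangle, and $C$ is uniformly positive definite. Moreover, $(C,S)=(I,0)$ near $t=0$ and outside a compact subset of $\omega$.
\end{lemma}

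\begin{proof}
$\bullet$ {\it Step 1: Removing the compliance.}
For fixed $\eta$, associate with a pair $(y,C)$ the fields
\[
S=\eta^{-1}(g-\widehat C)_+,\qquad C^*=C+\eta S .
\]
Then $\widehat{C^*}-g=(g-\widehat C)_-$. So, for the pairs considered below, $(y,C^*,S)$ is a tension-field solution with data
\[
\mathfrak d_\eta(y,C)=\bigl(-\dv(2FS),\ \nu\dot C^*+DW(C^*)-S\bigr).
\]
Take regular data $(f,Z)$ on $[0,T+1]$, and solve the problem of Subsection \ref{reg} on that interval. Then
\[
\mathfrak d_\eta(y_\eta,C_\eta)=\bigl(f_\eta,\ Z+\nu\eta\dot S_\eta+DW(C_\eta+\eta S_\eta)-DW(C_\eta)\bigr).
\]
By \eqref{time}, $\eta\dot S_\eta\to0$ in $L^2L^2$. Both $C_\eta$ and $C_\eta+\eta S_\eta$ converge in $L^2L^2$ to the same positive definite field. By \eqref{Nmon}, Lemma \ref{clos}, and Vitali's theorem, the difference of the two $DW$ terms tends to zero in $L^2((0,T)\times\omega)$. Hence $\mathfrak d_\eta(y_\eta,C_\eta)\to(f,Z)$ on $[0,T]$. It remains to fix $\eta$ and approximate $(y,C)=(y_\eta,C_\eta)$.

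$\bullet$ {\it Step 2: A continuity criterion.}
Consider pairs $(y_n,C_n)$ starting from $(\id,I)$. Assume that, for a.e.\ $x'$, the maps $F_n(\cdot,x')$ and $C_n(\cdot,x')$ converge in $H^1(0,T)$ to $F(\cdot,x')$ and $C(\cdot,x')$. Assume also that
\[
\bigl\||F_n||\dot F_n|+|\dot C_n|\bigr\|_{L^2(0,T)}\le\Theta(x'),\qquad \Theta\in L^2(\omega),
\]
and that $|N(C_n)|$ has a majorant in $L^2L^2$. Then $\mathfrak d_\eta(y_n,C_n)\to\mathfrak d_\eta(y,C)$.

Indeed, Lemma \ref{pos} gives convergence of $S_n$ and $F_nS_n$ in $H^1(0,T)$ for a.e.\ $x'$. We have $|S_n|\le|F_n|^2/\eta$ and $\sup_t|F_n|^2\le c(1+\Theta)$. Therefore,
\[
\|S_n\|_{H^1(0,T)}\le c\Theta\in L^2(\omega),\qquad \|F_nS_n\|_{H^1(0,T)}\le c(1+\Theta)^{3/2}\in L^{4/3}(\omega).
\]
The claim follows from dominated convergence and \eqref{Nmon}.

$\bullet$ {\it Step 3: Discretization.}
We apply the criterion to four successive modifications, starting from the bounds \eqref{time}.

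First, replace $C$ by $(1-\mu)C+\mu I$ with small $\mu>0$. A majorant is $|N(C/2)|$. From now on $C\ge\mu I$, so $N(C)$ is bounded.

Second, replace $y$ by its piecewise affine interpolant in time. The inequality
\[
(|F|+|F'|)\,|F-F'|\le2\bigl||F|F-|F'|F'\bigr|
\]
shows that, on each time step, $|F_n||\dot F_n|$ is at most four times the mean of $|F||\dot F|$. This provides $\Theta$.

Third, approximate the finitely many nodal values of $y-\id$ in $V$ by compactly supported piecewise affine maps on a fine triangulation. Replace $C$ by its spatial mean on each triangle compactly contained in $\omega$, and by $I$ elsewhere. The approximations of $F$ and $C$ converge in $L^4(\omega;H^1(0,T))$ and $L^2(\omega;H^1(0,T))$. So a subsequence satisfies the criterion.

Fourth, mollify the finitely many coefficients in time. All four modifications preserve $(y,C)=(\id,I)$ near $t=0$.

$\bullet$ {\it Step 4: Rank two.}
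Let $V_*$ be the finite-dimensional space of piecewise affine maps supported in the union of the triangles compactly contained in $\omega$. Let $\mathcal B$ be the set of $z\in V_*$ for which $\nabla(\id+z)$ has rank less than two on some triangle. If a triangle has at least one free vertex, collinearity of the three image points in $\R^3$ is a condition of codimension two. If it has none, its image is nondegenerate. Thus $\mathcal B$ is a finite union of manifolds of codimension at least two, and $\bigcup_t(\mathcal B-(y(t)-\id))$ is a null set in $V_*$.

Choose a small $z$ outside this set. Replace $y$ by $y+\psi(t)z$, where $\psi$ is smooth, vanishes near $0$, and equals $1$ whenever $y(t)\ne\id$. The gradient now has rank two at all times. By Step 2, the data change arbitrarily little.
\end{proof}

\subsection{Absorbing the slack}
The norm of $\X$ contains the time derivative of the load. We therefore have to follow a turning wrinkle direction with a load of small variation. The key observation is that the load needed to hold a wrinkle is quadratic in its misalignment with the kernel of $S$.

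\begin{lemma}\label{wrinkle}
Let $(y,C,S)$ be as in Lemma \ref{poly}. There are polyhedral motions $y_j$ whose metrics satisfy $g\le g_j\le cI_2$ and
\[
g_j\to\widehat C\ \text{ in }H^1L^2,\qquad \dv(\nabla y_j\,S)\to\dv(\nabla y\,S)\ \text{ in }W^{1,1}(0,T;V').
\]
\end{lemma}

\begin{proof}
Only finitely many triangles carry slack. We work on one of them and do not change $y$ on its boundary. There $F$, $S$, and $M$ are Lipschitz functions of $t$ alone, and $SM=0$. We extend them constantly outside $[0,T]$.

$\bullet$ {\it Step 1: Rank-one decomposition.}
For $\kappa>0$, let $v^1(t)$ and $v^2(t)$ be the columns of $M(M+\kappa I_2)^{-1/2}$. They are Lipschitz, they vanish near $t=0$, and $Sv^i=0$. Moreover,
\[
M_\kappa:=\sum_iv^i\otimes v^i=M-\kappa I_2+\kappa^2(M+\kappa I_2)^{-1}\le M .
\]
As $\kappa\to0$, the derivative of $M_\kappa-M$ is bounded by $|\dot M|$ and tends a.e.\ to $-\Pi\dot M\Pi$, where $\Pi(t)$ projects onto $\ker M(t)$. This limit is zero a.e.\ because $M\ge0$. So $M_\kappa\to M$ in $H^1(0,T)$, and we fix $\kappa$.

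$\bullet$ {\it Step 2: Freezing the directions.}
Let $\mathsf b$ be the centered quadratic B-spline. It is supported in $[-\frac32,\frac32]$, its integer translates sum to one, and its square root is Lipschitz. For small $\tau>0$, put
\[
\vartheta_k(t)=\mathsf b(t/\tau-k)^{1/2},\qquad v^i_k=v^i(k\tau).
\]
Then $|\dot\vartheta_k|\le c/\tau$, and at most three $\vartheta_k$ are nonzero at any time. We keep only the pairs $(i,k)$ with $|v_k^i|\ge\tau^{2/3}$. With the sum taken over these pairs,
\begin{equation}\label{spline}
\sum_{i,k}\vartheta_k^2\,v_k^i\otimes v_k^i\to M_\kappa\quad\text{in }H^1(0,T)\quad\text{as }\tau\to0 .
\end{equation}
Indeed, the derivative of the full sum is the piecewise affine interpolant of the difference quotients of $M_\kappa$. The discarded terms are $O(\tau^{1/3})$ in $W^{1,\infty}(0,T)$.

$\bullet$ {\it Step 3: Adding the wrinkles.}
We treat the finitely many pairs that are active on $[0,T]$ one after another. Write $v=v_k^i$ and $\xi=v/|v|$. On each triangle $U$ of the current subdivision, let $n(t)$ be the current unit normal. Add to the current map the function
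\[
\vartheta_k(t)\,n(t)\,z(x'),\qquad z(x')=|v|\min\bigl\{\dist(x'\cdot\xi,\lambda^{-1}\mathbb Z),\ \dist(x',\partial U)\bigr\},
\]
with $z=0$ outside $U$. The function $z$ is piecewise affine and independent of time. In $U$ we have $|\nabla z|=|v|$, and $\nabla z=\pm v$ outside a set whose measure tends to zero as $\lambda\to\infty$.

Since $n$ is normal, the metric increases by exactly $\vartheta_k^2\nabla z\otimes\nabla z$. Hence all the maps obtained are polyhedral motions with metric between $g$ and $cI_2$, where $c$ is independent of $\kappa$, $\tau$, and $\lambda$. If the successive values of $\lambda$ are large enough, the final metric is as close as we wish in $H^1L^2$ to $g$ plus the sum in \eqref{spline}.

At a.e.\ time, at most six steps contribute to the gradient or to its time derivative. The normal is a smooth function of the gradient on the compact set just described. Induction over these six steps gives
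\begin{equation}\label{ndot}
|\dot n|\le c/\tau
\end{equation}
at every stage, with $c$ independent of $\tau$ and of the frequencies $\lambda$.

$\bullet$ {\it Step 4: The load.}
One step changes $\nabla y\,S$ on $U$ by $\vartheta_kn\otimes S\nabla z$. Wherever $\nabla z=\pm v$,
\[
S\nabla z=(\xi\cdot S\xi)\nabla z+(\xi^\perp\cdot S\xi)(\nabla z)^\perp .
\]
The error in this identity is supported on the exceptional set. Its contribution to the load tends to zero in $W^{1,\infty}(0,T;V')$ as $\lambda\to\infty$. The second term contributes no load, because $(\nabla z)^\perp$ is divergence-free in $\R^2$ and its coefficient depends only on $t$.

For the first term, $S(t)v^i(t)=0$ gives
\[
v\cdot S(t)v=(v-v^i(t))\cdot S(t)(v-v^i(t)).
\]
On the support of $\vartheta_k$, this function is $O(\tau^2)$ and its derivative is $O(\tau)$. With \eqref{ndot} and $|v|\ge\tau^{2/3}$, we find
\[
\bigl|\partial_t\bigl(\vartheta_k\,(\xi\cdot S\xi)\,n\otimes\nabla z\bigr)\bigr|\le\frac{c\tau}{|v|}\le c\tau^{1/3}.
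\]
At most six such terms are present at a.e.\ $(t,x')$, and all vanish at $t=0$. The lemma follows by choosing first $\kappa$, then $\tau$, and then the frequencies.
\end{proof}

\subsection{Smoothing the creases}

\begin{lemma}\label{smooth}
Let $y$ be a polyhedral motion that is smooth in time. For small $r>0$, there is a regular homotopy $y_r$ of $\R^2$ with $y_r(0)=\id$ and $y_r=\id$ near $\partial\omega$, which equals $y$ outside a time-independent set of area $O(r)$. Uniformly in $r$, the gradient $\nabla y_r$ lies in a compact set of matrices of rank two, and $\nabla\dot y_r$ is bounded.
\end{lemma}

\begin{proof}
We modify $y$ near the finitely many edges and vertices in the support of $y-\id$.

Near the interior of an edge with endpoint $p$, use Cartesian coordinates $(s,s')$ centered at $p$, with $s$ along the edge. Then
\[
y=y(t,p)+s\,e(t)+h(t,s'),
\]
where $e(t)\ne0$ and $h(t,\cdot)$ is linear on each half-line. Choose a smooth orthonormal frame whose third vector is parallel to $e(t)$. For $s'\ne0$, the first two components of $h$ form a regular homotopy of plane curves, and at $t=0$ they parametrize a line. Theorem \ref{CH}, with $k=1$ and $n=2$, extends this homotopy across $[-1,1]$. The third component vanishes at $t=0$, and we smooth it by a cutoff near $s'=0$.

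This gives a smooth $\tilde h$ that equals $h$ for $|s'|\ge1$ and for $t=0$, and such that $\partial_{s'}\tilde h$ is never parallel to $e$. We replace $h$ by $r\tilde h(t,s'/r)$.

Near a vertex $p$, denote the map modified along the edges by $\tilde y_r$, and consider
\[
x'\mapsto r^{-1}\bigl(\tilde y_r(t,p+rx')-y(t,p)\bigr).
\]
For $|x'|>R$, with $R$ fixed and large, the modified strips are disjoint. There this map is a regular homotopy starting at $\id$, and it does not depend on $r$. Theorem \ref{CH}, with $k=2$ and $n=3$, extends it to the disc $|x'|\le2R$. We scale this extension back.

The construction uses rescalings of finitely many fixed regular homotopies. The rescalings preserve the values of the gradient and of its time derivative, which proves the uniform bounds.
\end{proof}

\subsection{Conclusion}
Let $(y,C,S)$ be as in Lemma \ref{poly}, with data $d$, and let $y_j$ be given by Lemma \ref{wrinkle}. After mollifying their nodal values in time, we may assume that the $y_j$ are smooth in time. The convergences persist, and $g/2\le g_j\le cI_2$.

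Write $C=\mathbf C(\widehat C,\beta,\gamma)$. The functions $\beta$, $\gamma$, $\gamma^{-1}$, $\dot\beta$, and $\dot\gamma$ are bounded, and $(\beta,\gamma)=(0,1)$ near $t=0$. Let $\beta_r,\gamma_r$ be mollifications in time and space. Let $y_{j,r}$ be given by Lemma \ref{smooth}, with unit normal $n_{j,r}$, and set
\[
b_{j,r}=\nabla y_{j,r}\,\beta_r+\gamma_rn_{j,r},\qquad m_{j,r,\sigma}=(y_{j,r},b_{j,r},S+\sigma I_2).
\]
For $\sigma>0$ this is an element of $\mathcal T$. Its strain is $\mathbf C(g_{j,r},\beta_r,\gamma_r)$.

As $r\to0$, this strain tends in $H^1L^2$ to $\mathbf C(g_j,\beta,\gamma)$, which in turn tends to $C$ as $j\to\infty$. In each of the two limits the strains stay in a compact set of positive definite matrices, so $DW$ converges in $L^2L^2$. By Lemma \ref{smooth}, $\nabla y_{j,r}S\to\nabla y_jS$ in $W^{1,\infty}(0,T;L^{4/3})$. With Lemma \ref{wrinkle}, we conclude that
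\[
\lim_{j\to\infty}\ \lim_{r\to0}\ \lim_{\sigma\to0}\ d(m_{j,r,\sigma})=d\qquad\text{in }\X_0 .
\]
This proves Theorem \ref{T3}. \qed

\section{Proof of Theorem \ref{T4}}\label{S7}

\subsection{The residual set}
For $m\in\mathcal T$, let $K_m$ be the constant of Theorem \ref{T1} with $\rho^*=1$. Let $\sigma_m\in(0,1]$ be a lower bound for the stress of $m$. Define
\[
\mathcal G=\bigcap_{k\ge1}\ \bigcup_{m\in\mathcal T}\Bigl\{d\in\X_0:\ \|d-d(m)\|_\X<\frac{\sigma_m}{kK_m}\Bigr\}.
\]
Each union is open, and it is dense by Theorem \ref{T3}. By Baire's theorem, $\mathcal G$ is a dense $G_\delta$ set.

Fix $d\in\mathcal G$. For each $k$, choose $m_k=(y_k,b_k,S_k)$ as in the definition of $\mathcal G$, and let $C_k$ be its strain. If $(y,C,S)$ is any tension-field solution with data $d$, then \eqref{stab} gives
\[
\sup_t\|C_k-C\|^2+\|\nabla y_k-\nabla y\|_{L^2L^2}^2\le c/k .
\]
Hence $y$ is unique, and $\widehat C_k=\nabla y_k^T\nabla y_k$ passes to the limit. This proves i). By \eqref{director}, we also have $b_k\to b$ in measure.

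\subsection{Convergence of the bulk solutions}
Let $u_n$ be as in ii), and compare it with $m_k$ by Theorem \ref{T1}. We have $\mathcal R(0)=\rho_n\|\dot y_k(0)\|^2\to0$ and $d_{\rho_n}(m_k)\to d(m_k)$. So $\theta$ tends to $\|d-d(m_k)\|_\X<1/(kK_{m_k})$, and therefore
\[
\limsup_{n\to\infty}\Bigl(\|\nabla_{\eps_n}u_n-(\nabla y_k|b_k)\|_{L^\infty L^4}^4+\|\dot C_{\eps_n}-\dot C_k\|_{L^2L^2}^2\Bigr)\le\frac1k .
\]
By the triangle inequality, $(\nabla_{\eps_n}u_n,C_{\eps_n})_n$ and $((\nabla y_k|b_k),C_k)_k$ are Cauchy sequences in $L^\infty L^4\times H^1L^2$ with a common limit. By the previous subsection, this limit is $((\nabla y|b),C)$. Uniform convergence follows as in \eqref{w}. \qed

\subsection{Proof of Corollary \ref{Cor}}
Choose $m_k\in\mathcal T$ with $d(m_k)\to d$. Choose smooth data $d^k\in\X_0$ with $\|d^k-d(m_k)\|_\X<1/(kK_{m_k})$. By Theorem \ref{T1}, for all sufficiently large $n$, every energy solution with data $d^k$ starting from $(\id_{\eps_n},0)$ satisfies $\|\mathcal R\|_{L^\infty}\le1/k$ relative to $m_k$.

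Set $d_n=d^{k(n)}$, where $k(n)\to\infty$ slowly enough. Then $u_n-y_{k(n)}\to0$ in $L^\infty W^{1,4}$, and $C_{\eps_n}-C_{k(n)}\to0$ in $C^0([0,T];L^2)$. Lemma \ref{clos}, applied to the motions $m_{k(n)}$, completes the proof. \qed

\appendix
\section{Existence of bulk solutions}

The following argument is standard. We include it because our data are less regular than usual.

\begin{proposition}\label{exist}
Let $\eps,\delta>0$, $\rho\ge0$, and $a>3q/(q-3)$. For all data in $\X$, there is an energy solution starting from $(\id_\eps,0)$.
\end{proposition}

\begin{proof}
We use two known facts. On any set of orientation-preserving deformations on which $\|u\|_{W^{2,q}}+\int_\Omega(\det F_\eps)^{-a}$ is bounded, $\det F_\eps$ has a positive lower bound \cite{HK}. On such a set, $\|F_\eps^T\nabla_\eps v+\nabla_\eps v^TF_\eps\|\ge c^{-1}\|v\|_{H^1}$ for all $v\in H^1$ vanishing on $P$ \cite[Theorem 3.3]{MR}. The constants may depend on $\eps$.

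Let $\mathcal V$ be the closure in $W^{2,q}(\Omega;\R^3)$ of the maps that vanish near $P$. Let $\mathcal V_n$ be increasing finite-dimensional subspaces with dense union. The Galerkin system in $\id_\eps+\mathcal V_n$ is a system of ordinary differential equations. It can be solved for the highest derivative, by the second fact if $\rho=0$.

Its solutions $u_n$ satisfy \eqref{EI} with equality. As at the start of Section \ref{S4}, their energy and dissipation are bounded. By the two facts, they exist on $[0,T]$ and are bounded in $L^\infty W^{2,q}\cap H^1H^1$, with determinants bounded away from zero.

A subsequence converges weakly-$*$ in that space, and strongly in $C^0([0,T];C^1(\bar\Omega))$, to some $u$. If $\rho>0$, the functions $(\dot u_n,\varphi)$ are equicontinuous for every $\varphi\in\bigcup_k\mathcal V_k$. With the bounds on $\dot u_n$ in $L^\infty L^2\cap L^2H^1$, this gives $\dot u_n\to\dot u$ in $L^2L^2$. We obtain \eqref{mom} with a weak limit $\Xi$ in place of $|\nabla_\eps^2u|^{q-2}\nabla_\eps^2u$.

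Let $0\le\psi\in C_c^\infty(0,T)$. Test the Galerkin equation with $\psi(u_n-\id_\eps)$ and the limit equation with $\psi(u-\id_\eps)$. This shows that $\iint\psi|\nabla_\eps^2u_n|^q\to\iint\psi\,\Xi:\nabla_\eps^2u$, and Minty's argument identifies $\Xi$. Inequality \eqref{EI} follows by lower semicontinuity.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMM} H.~Abels, M.~G.~Mora, S.~M\"uller, The time-dependent von K\'arm\'an plate equation as a limit of 3d nonlinear elasticity, \emph{Calc. Var. Partial Differential Equations} 41 (2011).
\bibitem{Antman} S.~S.~Antman, Physically unacceptable viscous stresses, \emph{Z. Angew. Math. Phys.} 49 (1998).
\bibitem{AHM} O.~Anza Hafsa, J.-P.~Mandallena, The nonlinear membrane energy: variational derivation under the constraint ``$\det\nabla u>0$'', \emph{Bull. Sci. Math.} 132 (2008).
\bibitem{Ball} J.~M.~Ball, Some open problems in elasticity, in \emph{Geometry, Mechanics, and Dynamics}, Springer, 2002.
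\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{Dafermos} C.~M.~Dafermos, The second law of thermodynamics and stability, \emph{Arch. Ration. Mech. Anal.} 70 (1979).
\bibitem{DP} X.~Deng, S.~Pellegrino, Wrinkling of orthotropic viscoelastic membranes, \emph{AIAA J.} 50 (2012).
\bibitem{EM} Y.~Eliashberg, N.~Mishachev, \emph{Introduction to the $h$-Principle}, American Mathematical Society, 2002.
\bibitem{FK} M.~Friedrich, M.~Kru\v z\'ik, Derivation of von K\'arm\'an plate theory in the framework of three-dimensional viscoelasticity, \emph{Arch. Ration. Mech. Anal.} 238 (2020).
\bibitem{HK} T.~J.~Healey, S.~Kr\"omer, Injective weak solutions in second-gradient nonlinear elasticity, \emph{ESAIM Control Optim. Calc. Var.} 15 (2009).
\bibitem{Hirsch} M.~W.~Hirsch, Immersions of manifolds, \emph{Trans. Amer. Math. Soc.} 93 (1959).
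\bibitem{JL} C.~H.~Jenkins, J.~W.~Leonard, Dynamic wrinkling of viscoelastic membranes, \emph{J. Appl. Mech.} 60 (1993).
\bibitem{KSS} B.~Kirchheim, E.~Spadaro, L.~Sz\'ekelyhidi Jr., Equidimensional isometric maps, \emph{Comment. Math. Helv.} 90 (2015).
\bibitem{KV} M.~Kru\v z\'ik, R.~Voso, Dynamic viscoelastic membranes, arXiv preprint, October 2026.
\bibitem{LDR} H.~Le Dret, A.~Raoult, The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity, \emph{J. Math. Pures Appl.} 74 (1995).
\bibitem{MR} A.~Mielke, T.~Roub\'i\v cek, Thermoviscoelasticity in Kelvin-Voigt rheology at large strains, \emph{Arch. Ration. Mech. Anal.} 238 (2020).
\bibitem{MS} M.~G.~Mora, L.~Scardia, Convergence of equilibria of thin elastic plates under physical growth conditions for the energy density, \emph{J. Differential Equations} 252 (2012).
\bibitem{NPP} G.~G.~Nair, D.~Padilla-Garza, M.~Picchi Scardaoni, Nondegenerate gradient Young measures and dimension reduction for nonlinear membranes, arXiv:2609.30411.
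\bibitem{Nash} J.~Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954).
\bibitem{NR} S.~Neukamm, K.~Richter, Derivation of a bending model for rods from finite viscoelasticity, arXiv:2611.04584.
\bibitem{Orlicz} W.~Orlicz, Zur Theorie der Differentialgleichung $y'=f(x,y)$, \emph{Bull. Int. Acad. Polon. Sci. S\'er. A} (1932).
\bibitem{Pipkin} A.~C.~Pipkin, Relaxed energy densities for large deformations of membranes, \emph{IMA J. Appl. Math.} 52 (1994).
\bibitem{SV} W.~Shi, D.~Vorotnikov, The gradient flow of the potential energy on the space of arcs, \emph{Calc. Var. Partial Differential Equations} 58 (2019).
\bibitem{Smale} S.~Smale, The classification of immersions of spheres in Euclidean spaces, \emph{Ann. of Math.} 69 (1959).
\bibitem{Steigmann} D.~J.~Steigmann, Tension-field theory, \emph{Proc. Roy. Soc. London Ser. A} 429 (1990).
\end{thebibliography}
\end{document}
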